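# Guarded Cubical Type Theory by Shifting Towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkedal, Bizjak, Clouston, Grathwohl, Spitters and Vezzosi proved guarded cubical type theory (GCTT) sound and consistent by interpreting it in presheaves on $\mathcal C\times\omega$, where $\mathcal C$ is the category of cubes. We give a shorter proof. A fibrant type in this category is a tower of fibrant cubical types, and the later modality puts the terminal object in front of the tower. No composition operation for later types then has to be constructed, and the equations for delayed substitutions reduce to the functoriality of ordinary substitution. We also construct the underlying models of cubical type theory (CTT) directly, including glueing and the universe.

## 1 Introduction

Guarded recursion makes self-reference safe by delaying it. A type $\triangleright A$ classifies elements of $A$ that arrive one step from now, and every function $\triangleright A\to A$ has a fixed point. GCTT [2] adds this discipline to the cubical type theory of Cohen et al. [7], so that guarded recursive programs can be compared by paths.

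The main theorem of [2] asserts the soundness of three interpretations, and hence consistency. CTT without glueing and the universe is interpreted in any presheaf topos with a suitable interval. All of CTT is interpreted in presheaves on $\mathcal C\times\mathbb D$, when $\mathbb D$ has an initial object. GCTT is interpreted in presheaves on $\mathcal C\times\omega$.

The original proof passes through an intermediate logic with four assumptions, whose verification uses Birkhoff duality and open geometric morphisms. It then builds a composition operation for $\triangleright$ by commuting $\triangleright$ with certain dependent products. Later treatments [1, 12] use a left adjoint to $\triangleright$, which must be exchanged with the interval and with faces. They take the model of CTT from [2] or from the general theory of [11, 13].

Our proof replaces this machinery by two applications of the Yoneda lemma. In the cube variable, a line in a presheaf is an element one dimension higher. This gives the universe and systems of types at once (Lemma 4.3). In the time variable, a composition problem at stage $n$ involves only the cubical sets at level $n$. A fibrant type is therefore a tower
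$$A_0\leftarrow A_1\leftarrow A_2\leftarrow\cdots$$
of fibrant cubical types and composition-preserving maps (Lemma 4.6), as Coquand, Ruch and Sattler have observed [8]. But then
$$1\leftarrow A_0\leftarrow A_1\leftarrow\cdots$$
is such a tower too, and this is the whole proof that later types are fibrant.

Sections 2 and 3 recall the two theories. Section 4 builds the models and ends with the theorem. Section 5 discusses the origins of the ingredients.

## 2 Cubical Type Theory

CTT [7] has $\Pi$- and $\Sigma$-types, natural numbers $\mathsf N$, and a universe $\mathsf U$ closed under the other type-formers. A context may be extended by a name $i:\mathbb I$, where $\mathbb I$ is a De Morgan algebra. It may also be restricted by a face formula. Face formulas form the bounded distributive lattice generated by $(i=0)$ and $(i=1)$, subject to $(i=0)\wedge(i=1)=0$. We write $E(r)$ for the result of substituting $r$ for the name $i$ in $E$.

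The type $\mathsf{Path}\,A\,a\,b$ consists of functions $\langle j\rangle t$ on the interval with endpoints $a$ and $b$. *Systems* amalgamate compatible terms, or compatible types, given on finitely many faces that cover the context. *Composition* has the rule
$$\frac{\Gamma,i:\mathbb I\vdash A\qquad \Gamma,\psi,i:\mathbb I\vdash u:A\qquad \Gamma\vdash u_0:A(0)\qquad \Gamma,\psi\vdash u_0=u(0)}{\Gamma\vdash \mathsf{comp}^i\,A\,[\psi\mapsto u]\,u_0:A(1)},$$
and the result equals $u(1)$ on $\psi$. Each type-former has equations that compute its compositions. We display these where they are used.

Put $\mathsf{fib}(f,a)=(x:T)\times\mathsf{Path}\,A\,a\,(f\,x)$. An element $e:\mathsf{Equiv}\,T\,A$ consists of a function $f:T\to A$ and, for each $a:A$, a pair $e.2\,a=(z,h)$. Here $z:\mathsf{fib}(f,a)$, and $h\,w$ is a path from $z$ to $w$ for every $w:\mathsf{fib}(f,a)$.

If $T$ and $e$ are defined on a face $\varphi$, *glueing* forms the type $\mathsf{Glue}\,[\varphi\mapsto(T,e)]\,A$. Its constructor $\mathsf{glue}\,[\varphi\mapsto t]\,a$ requires $a=f\,t$ on $\varphi$, and
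$$\mathsf{unglue}\,(\mathsf{glue}\,[\varphi\mapsto t]\,a)=a,\qquad \mathsf{glue}\,[\varphi\mapsto b]\,(\mathsf{unglue}\,b)=b.$$
On $\varphi$, the type equals $T$, the constructor equals $t$, and $\mathsf{unglue}$ equals $f$.

## 3 Guarded Cubical Type Theory

GCTT adds *delayed substitutions* $\xi:\Gamma\leadsto\Gamma'$. There is an empty one, $\Gamma\leadsto\cdot$. Given $\xi$ and $\Gamma\vdash t:\triangleright\xi.A$, we may form $\xi[x\leftarrow t]:\Gamma\leadsto\Gamma',x:A$.

A type $\Gamma,\Gamma'\vdash A$ yields a type $\Gamma\vdash\triangleright\xi.A$, which lies in $\mathsf U$ if $A$ does. A term $\Gamma,\Gamma'\vdash t:A$ yields $\Gamma\vdash\mathsf{next}\,\xi.t:\triangleright\xi.A$. An empty $\xi$ is not written. Finally, $\Gamma,x:\triangleright A\vdash t:A$ and $\Gamma\vdash r:\mathbb I$ yield $\Gamma\vdash\mathsf{dfix}^r x.t:\triangleright A$.

Let $\bigcirc\xi.X$ mean $\triangleright\xi.X$ when $X$ is a type, and $\mathsf{next}\,\xi.X$ when $X$ is a term. The new equations are:

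- **(L1)** $\bigcirc\xi[x\leftarrow t].X=\bigcirc\xi.X$, if $X$ does not depend on $x$;
- **(L2)** $\bigcirc\xi[x\leftarrow t,y\leftarrow u]\xi'.X=\bigcirc\xi[y\leftarrow u,x\leftarrow t]\xi'.X$, if the type of $y$ does not depend on $x$;
- **(L3)** $\bigcirc\xi[x\leftarrow\mathsf{next}\,\xi.t].X=\bigcirc\xi.X[t/x]$;
- **(L4)** $\mathsf{next}\,\xi[x\leftarrow t].x=t$;
- **(L5)** $\mathsf{dfix}^1x.t=\mathsf{next}\ t[\mathsf{dfix}^0x.t/x]$.

The equations between types also hold between the corresponding terms of $\mathsf U$.

## 4 Semantics

As in [2], a *model* is a category with families that has an operation for each rule. The operations must commute strictly with substitution and satisfy the judgemental equalities. The rules for systems ask that compatible terms or types on a finite cover by faces amalgamate uniquely. Syntax is understood to be fully annotated, and the use of a term of $\mathsf U$ as a type is a silent operation $\mathsf{El}$.

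We use two standard facts.

1. A model determines an interpretation of the derivable judgements in which judgementally equal types, or terms, have equal denotations [6, 9]. See [7, §8.2] for the cubical notation.
2. Presheaves on a small category model extensional type theory with $\Pi$, $\Sigma$, equality types and natural numbers, all strictly stable under substitution [9]. A *family* over $\Gamma$ is a presheaf on its category of elements, and a *term* is a global section of a family.

We write $A\sigma$ for substitution and $\Gamma.A$ for context extension. Elements $\rho\in\Gamma(c)$ are identified with maps $\rho:\mathbf yc\to\Gamma$.

### 4.1 Fibrant types

Fix a presheaf topos with an *interval*: a De Morgan algebra $\mathbb I$ which internally satisfies $0\ne1$ and the disjunction property, that $r\vee s=1$ implies $r=1$ or $s=1$. The context $\Gamma,i:\mathbb I$ is $\Gamma\times\mathbb I$.

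A *face* of $\Gamma$ is a subpresheaf whose pullback to each representable has the form $(r=1)$. The restricted context $\Gamma,\varphi$ is the subpresheaf $\varphi$ itself. By the assumptions on $\mathbb I$, faces are closed under finite unions and intersections, and $(r=0)\cap(r=1)$ is empty. This interprets face formulas. Compatible sections over a covering family of subpresheaves amalgamate uniquely. This interprets systems of terms, and lets equations between terms or interval elements be checked face by face.

**Definition 4.1.** Let $A$ be a family over $\Gamma$. A *box in $A$ over $\Delta$* is a tuple $(\gamma,\psi,u,u_0)$ consisting of

- a map $\gamma:\Delta\times\mathbb I\to\Gamma$, called its *line*;
- a face $\psi$ of $\Delta$, and a term $u$ of $A\gamma$ on $\psi\times\mathbb I$;
- a term $u_0$ of $A\gamma(0)$ on $\Delta$, equal to $u(0)$ on $\psi$.

A *lid* is a term of $A\gamma(1)$ on $\Delta$, equal to $u(1)$ on $\psi$. A *fibrant type* is a family with a chosen lid for every box over a representable $\Delta$, naturally in $\Delta$.

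The choice extends uniquely and naturally to all $\Delta$: the value of the lid at $\rho:\mathbf yc\to\Delta$ is the lid of the box pulled back along $\rho$. The type $A\sigma$ chooses, for a box with line $\gamma$, the lid that $A$ chooses with line $\sigma\gamma$. Fibrant types thus form a category with families.

For $A$ over $\Gamma\times\mathbb I$, let $\mathsf{comp}^iA\,[\psi\mapsto u]\,u_0$ be the lid of $(\mathrm{id},\psi,u,u_0)$. By naturality it commutes with substitution. The equations of CTT for composition can now be read as definitions.

**Lemma 4.2.** *Let $F$ build a family $F(D)$ from a tuple $D$ of fibrant types, terms and faces, with $F(D)\sigma=F(D\sigma)$. Suppose that, for $D$ over $\Delta\times\mathbb I$, each box $(\mathrm{id},\psi,u,u_0)$ in $F(D)$ is given a lid $L(D,\psi,u,u_0)$, naturally in $\Delta$. Then $F$ lifts to fibrant types, still commutes with substitution, and satisfies*
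$$\mathsf{comp}^iF(D)\,[\psi\mapsto u]\,u_0=L(D,\psi,u,u_0).$$

*Proof.* Give the box $(\gamma,\psi,u,u_0)$ the lid $L(D\gamma,\psi,u,u_0)$. This is natural because $L$ is. It commutes with substitution because $D(\sigma\gamma)=(D\sigma)\gamma$. The equation is the case $\gamma=\mathrm{id}$. ∎

Any expression made from operations already constructed is natural. So we need only check that the right-hand side of each equation of CTT is a lid.

**Fillings.** Define
$$\mathsf{fill}^iA\,[\psi\mapsto u]\,u_0=\mathsf{comp}^jA(i\wedge j)\,[\psi\mapsto u(i\wedge j),\ (i=0)\mapsto u_0]\,u_0 .$$
This term of $A$ equals $u$ on $\psi$, equals $u_0$ at $i=0$, and equals the composition at $i=1$. Conjugating by $i\mapsto1-i$ gives an operation $\overline{\mathsf{fill}}$, whose last argument is its value at $i=1$.

**Functions, pairs and paths.** The underlying families are the usual ones, with $\mathsf{Path}\,A\,a\,b=\{p:\mathbb I\to A\mid p\,0=a,\ p\,1=b\}$. The right-hand sides for $(x:A)\to B$, for $(x:A)\times B$ and for $\mathsf{Path}\,A\,a\,b$ are respectively
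$$\begin{aligned}
&\lambda y.\ \mathsf{comp}^iB[v/x]\,[\psi\mapsto u\,v]\,(u_0\,v(0)), && v=\overline{\mathsf{fill}}{}^iA\,[\,]\,y,\\
&\big(v(1),\ \mathsf{comp}^iB[v/x]\,[\psi\mapsto u.2]\,(u_0.2)\big), && v=\mathsf{fill}^iA\,[\psi\mapsto u.1]\,(u_0.1),\\
&\langle j\rangle\,\mathsf{comp}^iA\,[\psi\mapsto u\,j,\ (j=0)\mapsto a,\ (j=1)\mapsto b]\,(u_0\,j).
\end{aligned}$$
On $\psi$ they reduce to $\lambda y.\,u(1)\,y$, to $(u(1).1,u(1).2)$ and to $\langle j\rangle\,u(1)\,j$. Each is therefore a lid.

### 4.2 A model of CTT

The objects of $\mathcal C$ are finite sets of names. A morphism $J\to I$ is a function from $I$ to the free De Morgan algebra $\mathbf{DM}(J)$. Let $\mathbb D$ be any small category, and fix a Grothendieck universe containing $\mathcal C$ and $\mathbb D$. A family is *small* if its fibres belong to this universe.

In presheaves on $\mathcal C\times\mathbb D$, put $\mathbb I(I,d)=\mathbf{DM}(I)$. As a bounded distributive lattice, $\mathbf{DM}(I)$ is free on the elements $i$ and $1-i$. So an element is $1$ exactly when it evaluates to $1$ with all these generators set to $0$. It follows that $\mathbb I$ is an interval. Moreover
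$$\mathbf y(I,d)\times\mathbb I\ \cong\ \mathbf y(I\cup\{i\},d)\qquad(i\notin I).\tag{1}$$

**Lemma 4.3 (Locality).** *Suppose that each $\rho:\mathbf yc\to\Gamma$ is assigned a fibrant type $A^\rho$ over $\mathbf yc$, with $A^\rho g=A^{\rho g}$ for all $g:\mathbf yc'\to\mathbf yc$. Then exactly one fibrant type $A$ over $\Gamma$ satisfies $A\rho=A^\rho$ for all $\rho$.*

*Proof.* The fibre of $A$ at $\rho$, and the restriction maps out of it, must be those of $A^\rho$ at the identity. By the hypothesis, this defines a family with $A\rho=A^\rho$.

Consider a box over a representable. By (1), its line factors as $\gamma=\rho\gamma'$ through a representable. We are forced to choose the lid that $A^\rho$ chooses with line $\gamma'$. Using (1) to regard $\gamma$ itself as an element of $\Gamma$, we have $A^\rho\gamma'=A^\gamma$, so the lid does not depend on the factorisation. Every pullback of the box factors through the same $\rho$, so the choice is natural. ∎

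**Systems of types.** Let $A_k$ be compatible fibrant types on faces $\varphi_k$ covering $\Gamma$. Each $\rho$ lies in some $\varphi_k$. Lemma 4.3, with $A^\rho=A_k\rho$, gives the unique amalgamation.

**Natural numbers.** Interpret $\mathsf N$ by the constant presheaf $\mathbb N$. Maps into it from a representable are constant, so (1) gives
$$u(0)=u(1)\qquad\text{for every }u:\Delta\times\mathbb I\to\mathbb N.\tag{2}$$
Hence $u_0$ is a lid for any box. This choice satisfies the two equations of CTT, which say that composition commutes with zero and with successor.

**Glueing.** For a face $\varphi$ of $\Delta\times\mathbb I$, let $\forall i.\varphi\subseteq\Delta$ consist of those $\rho$ for which $\rho\times\mathbb I$ factors through $\varphi$. This operation commutes with substitution and finite intersections, and by (1) with finite unions. It fixes faces independent of $i$, and sends $(i=0)$ and $(i=1)$ to the empty face.

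On face formulas it is therefore the syntactic operation $\forall i$ of [7, §4.1], which replaces those two generators by $0$. Every face of a representable is given by a formula, so $\forall i.\varphi$ is always a face.

**Lemma 4.4.** *Fibrant types support glueing. In particular, $\mathsf{Glue}\,[\varphi\mapsto(T,e)]\,A$ equals $T$ on $\varphi$ as a fibrant type.*

*Proof.* Put $f=e.1$. Let $G'$ be the family of pairs $(a,t)$, where $a:A$, and $t$ is an element of $T$ defined on $\varphi$ with $a=f\,t$ there. Over $\varphi$, the second projection is an isomorphism $G'\cong T$.

Let $G$ have the fibres of $T$ at elements of $\varphi$, and the fibres of $G'$ elsewhere. Transport the restriction maps of $G'$ along the resulting bijections $\theta:G'\to G$. Then $G=T$ on $\varphi$ as a family, and both $G$ and $\theta$ commute with substitution. Define $\mathsf{glue}\,[\varphi\mapsto t]\,a=\theta(a,t)$ and $\mathsf{unglue}\,b=(\theta^{-1}b).1$. Their equations are immediate.

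To apply Lemma 4.2, let the data lie over $\Delta\times\mathbb I$ and take a box $(\mathrm{id},\psi,u,u_0)$ in $G$. Put $\delta=\forall i.\varphi$, $a=\mathsf{unglue}\,u$ and $a_0=\mathsf{unglue}\,u_0$. The right-hand side prescribed by CTT [7, §6.2] is $\mathsf{glue}\,[\varphi(1)\mapsto t_1]\,a_1$, where
$$\begin{aligned}
a'&=\mathsf{comp}^iA\,[\psi\mapsto a]\,a_0&&\text{on }\Delta,\\
t&=\mathsf{fill}^iT\,[\psi\mapsto u]\,u_0&&\text{on }\delta\times\mathbb I,\\
p&=\langle j\rangle\,\mathsf{comp}^iA\,[\psi\vee(j=1)\mapsto f\,t]\,a_0&&\text{on }\delta,\\
w&=[\delta\mapsto(t(1),p),\ \psi\mapsto(u(1),\langle j\rangle a')]&&\text{on }\varphi(1)\wedge(\delta\vee\psi),\\
(z,h)&=e(1).2\ a'&&\text{on }\varphi(1),\\
(t_1,q)&=\mathsf{comp}^k\,\mathsf{fib}(f(1),a')\,[\delta\vee\psi\mapsto h\,w\,k]\,z&&\text{on }\varphi(1),\\
a_1&=\mathsf{comp}^jA(1)\,[\varphi(1)\mapsto q\,j,\ \psi\mapsto a(1)]\,a'&&\text{on }\Delta.
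\end{aligned}$$

On $\delta$, the term $f\,t$ starts at $a_0$ and agrees with $a$ on $\psi$. So $p$ is a path from $a'$ to $f(1)\,t(1)$, constant on $\psi$. On $\psi\wedge\varphi(1)$ we have $a'=a(1)=f(1)\,u(1)$. Both branches of $w$ thus lie in $\mathsf{fib}(f(1),a')$, and they agree on their overlap.

The pair $(t_1,q)$ extends $h\,w\,1=w$. In particular $q$ is constant on $\psi$, so $a_1$ is well defined. On $\varphi(1)$ we have $a_1=q\,1=f(1)\,t_1$, so $\mathsf{glue}$ applies.

On $\psi$ the result is $\mathsf{glue}\,[\varphi(1)\mapsto u(1)]\,(\mathsf{unglue}\,u(1))=u(1)$, so it is a lid. If $\varphi$ holds everywhere then so does $\delta$. The result is then $t_1=t(1)$, which is the lid chosen by $T$. ∎

**The universe.** Let $\mathsf U(c)$ be the set of small fibrant types over $\mathbf yc$, with restriction given by substitution. Lemma 4.3 gives a natural bijection $\mathsf{El}$ from maps $\Gamma\to\mathsf U$ to small fibrant types over $\Gamma$. The type-formers above preserve smallness, so they transfer along $\mathsf{El}$ to terms of $\mathsf U$, together with all their equations.

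**Lemma 4.5.** *The universe is fibrant, with the composition prescribed by CTT.*

*Proof.* The prescribed right-hand side is
$$\mathsf{Glue}\,[\psi\mapsto(u(1),\ \mathsf{equiv}^i\,u(1-i))]\,u_0,$$
where $\mathsf{equiv}^iE:\mathsf{Equiv}\,E(0)\,E(1)$ abbreviates an expression in the operations of Section 4.1 [7, §7.1]. By Lemma 4.4 this equals $u(1)$ on $\psi$, so Lemma 4.2 applies.

Only the type of $\mathsf{equiv}^iE$ matters here, but we spell the expression out. Write $\ell x=\mathsf{fill}^iE\,[\,]\,x$ and $f\,x=(\ell x)(1)$. For $y:E(1)$, put $v=\overline{\mathsf{fill}}{}^iE\,[\,]\,y$ and $x_0=v(0)$. For $(x,\beta):\mathsf{fib}(f,y)$, put
$$\begin{aligned}
s_0&=\mathsf{fill}^iE\,[(j=0)\mapsto v,\ (j=1)\mapsto\ell x_0]\,x_0,\\
s_1&=\overline{\mathsf{fill}}{}^iE\,[(j=0)\mapsto v,\ (j=1)\mapsto\ell x]\,(\beta\,j),\qquad m=\langle j\rangle s_1(0),\\
s&=\mathsf{comp}^iE\,[(k=0)\mapsto s_0,\ (k=1)\mapsto s_1,\ (j=0)\mapsto v,\ (j=1)\mapsto\ell(m\,k)]\,(m\,(j\wedge k)).
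\end{aligned}$$
The last box is compatible because $m$ runs from $x_0$ to $x$. Then $\langle k\rangle(m\,k,\langle j\rangle s)$ is a path to $(x,\beta)$ from $(x_0,\langle j\rangle s_0(1))$, which depends only on $y$. So $f$ is an equivalence. ∎

This completes the model of CTT.

### 4.3 A model of GCTT

Take $\mathbb D=\omega$. A context is now a tower $\Gamma_0\leftarrow\Gamma_1\leftarrow\cdots$ of cubical sets, that is, of presheaves on $\mathcal C$. Families and terms are likewise given level by level. We write $\rho^-$ for the restriction of an element to the previous level.

Let $\mathbf K$ be the category whose objects are pairs $(Z,A)$ of a cubical set and a fibrant type over it. A morphism $(Z,A)\to(Z',A')$ is a map $Z\to Z'$ together with a map $Z.A\to Z'.A'$ over it that sends chosen lids to chosen lids. The pair $(1,1)$ is terminal, since each of its boxes has exactly one lid.

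**Lemma 4.6 (Towers).** *A context with a fibrant type over it is the same as a tower $(\Gamma_0,A_0)\leftarrow(\Gamma_1,A_1)\leftarrow\cdots$ in $\mathbf K$. Substitution is computed level by level.*

*Proof.* For a cubical set $Z$, let $Z^{[n]}$ be the tower that is constantly $Z$ up to level $n$ and empty above. A map from $Z^{[n]}$ to any tower is the same as a map from $Z$ to level $n$ of that tower.

Now $\mathbf y(I,n)=(\mathbf yI)^{[n]}$, and its faces are the $\psi^{[n]}$ for faces $\psi$ of $\mathbf yI$. Also $Z^{[n]}\times\mathbb I=(Z\times\mathbb I)^{[n]}$. Boxes and lids consist of maps from such objects to $\Gamma$ and $\Gamma.A$. So the boxes and lids in $A$ over $\mathbf y(I,n)$ are exactly those in $A_n$ over $\mathbf yI$.

Naturality of the chosen lids in $I$ says that each $A_n$ is a fibrant type. Naturality in $n$ says that the restriction maps are morphisms of $\mathbf K$. In both descriptions, substitution acts by composing with the line. ∎

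Define the *shift* of a tower by
$$S(Z_0\leftarrow Z_1\leftarrow\cdots)=(1\leftarrow Z_0\leftarrow Z_1\leftarrow\cdots).$$
This is a functor on contexts. Applied to towers in $\mathbf K$, it sends a fibrant type $A$ over $\Gamma$ to a fibrant type $SA$ over $S\Gamma$, which is small if $A$ is. It sends a term $t$ of $A$ to a term $St$ of $SA$. For a fibrant type or a term $X$, we have
$$S(X\sigma)=(SX)(S\sigma),\tag{3}$$
because both sides are the tower of the $X_n\sigma_n$ with $1$ in front. Finally, $S(\Gamma.A)$ and $S\Gamma.SA$ differ only in the choice of singleton at level $0$, and we identify them.

**Proposition 4.7.** *The model of CTT in presheaves on $\mathcal C\times\omega$ extends to GCTT.*

*Proof.* We interpret $\xi:\Gamma\leadsto\Gamma'$ as a map $\xi:\Gamma\to S(\Gamma,\Gamma')$, and put
$$\bigcirc\xi.X=(SX)\xi$$
for types and terms alike. The empty delayed substitution is $\rho\mapsto\rho^-$, and $\xi[x\leftarrow t]$ is the ordinary pairing $(\xi,t)$. Above level $0$, a delayed substitution with terms $t^1,\dots,t^k$ is therefore
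$$\rho\longmapsto(\rho^-,\,t^1\rho,\dots,t^k\rho).\tag{4}$$
At level $0$ there is nothing to define or check.

*Equations.* By (3), for any context morphism $\sigma$ out of $\Gamma,\Gamma'$,
$$\bigcirc\xi.(X\sigma)=(SX)(S\sigma\circ\xi).\tag{5}$$
When $X$ is a type, this is an equality of fibrant types, chosen lids included. Take for $\sigma$ a projection, an exchange of adjacent variables, or $(\mathrm{id},t)$. Then $S\sigma$ respectively deletes the last entry of (4), swaps two entries, or appends the entry $t(\xi\rho)=(\mathsf{next}\,\xi.t)\rho$. These three instances of (5) are (L1), (L2) and (L3). Equation (L4) reads off the last entry of (4).

*Substitution.* Let $\tau:\Delta\to\Gamma$. Write $\xi[\tau]$ for the delayed substitution with terms $t^1\tau,\dots,t^k\tau$, and $\tau^+$ for the extension of $\tau$ by the variables of $\Gamma'$. Since $(\tau\rho)^-=\tau(\rho^-)$, formula (4) gives $\xi\circ\tau=S\tau^+\circ\xi[\tau]$. By (5),
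$$(\bigcirc\xi.X)\tau=\bigcirc\xi[\tau].(X\tau^+).$$
Applied inductively to the initial segments of $\xi$, this also shows that $\xi[\tau]$ is well typed.

*The universe.* As $S$ preserves smallness, later types and their equations transfer to $\mathsf U$ along $\mathsf{El}$.

*Fixed points.* Let $\Gamma,x:\triangleright A\vdash t:A$. Level by level, the equation $d=\mathsf{next}\ t[d/x]$ reads
$$d_0\,\rho=\star,\qquad d_{n+1}\,\rho=t_n(\rho^-,\,d_n\,\rho^-).$$
This recursion defines a unique sequence of cubical terms. They form a term of $\triangleright A$ provided that $(d_{n+1}\rho)^-=d_n\,\rho^-$. That is trivial for $n=0$. For $n>0$, naturality of $t$ and induction give
$$(d_{n+1}\rho)^-=t_{n-1}(\rho^{--},\,d_{n-1}\,\rho^{--})=d_n\,\rho^-.$$
Interpret $\mathsf{dfix}^rx.t$ by $d$ for every $r$. Then (L5) holds by construction, and $d$ commutes with substitution by uniqueness. ∎

### 4.4 More general intervals

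This section is needed only for the first case of the theorem. Return to an arbitrary presheaf topos with an interval. Section 4.1 interprets all of CTT without glueing and the universe, except for systems of types and $\mathsf N$. For those two we used (1).

**Systems of types.** Some adjustment is necessary here. In sets with $\mathbb I=\{0,1\}$, every family over a point can be made fibrant, and the faces $(i=0)$ and $(i=1)$ cover $\mathbb I$. Yet the family with fibre $1$ at $0$ and fibre $\emptyset$ at $1$ has no composition. The formula in [2, §4.2.4] presupposes that every line lies within one of the faces. We therefore ask for lids only along suitable lines.

Let $\Theta$ range over syntactic contexts containing only names and restrictions, with substitutions taken up to judgemental equality. Each denotes a subpresheaf $|\Theta|$ of a power of $\mathbb I$. A *cell* of $\Theta$ is a consistent conjunction of generators $(i=0)$, $(i=1)$ that entails its restrictions. Disjunctive normal form gives three facts:

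- the conjunction of the restrictions is the join of the cells;
- a cell below a finite join is below one of its members;
- the meet of two cells is a cell or $0$.

Take as contexts the maps $\Gamma\to|\Theta|$. A morphism is a map of presheaves together with a substitution making the square commute. Interval elements and faces are the syntactic ones of $\Theta$. Write $\Gamma_\alpha$ for the preimage of a cell $\alpha$.

A type consists of fibrant types $A_\alpha$ over the $\Gamma_\alpha$, such that $A_\alpha$ restricts to $A_\beta$ when $\beta\le\alpha$. Terms are defined likewise. The underlying families and terms amalgamate over $\Gamma$, which gives context extension. A morphism sends each cell into a cell, by the first two facts. This defines substitution, and by the third fact the choice of target cell is immaterial.

The operations of Section 4.1 commute with restriction, so we perform them cell by cell. This includes composition and path abstraction, because a cell $\alpha$ of $\Theta$ is also a cell of $\Theta,i:\mathbb I$, with preimage $\Gamma_\alpha\times\mathbb I$. If faces $\varphi_k$ cover $\Theta$, then every cell of $\Theta$ is a cell of some $\Theta,\varphi_k$. Hence compatible types amalgamate uniquely.

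**Natural numbers.** Birkedal et al. interpret $\mathsf N$ only in their concrete models [2, §4.3.5]. It can be included in general as follows. Let $P$ be the proposition $\forall u:\mathbb I\to\mathbb N.\ u\,0=u\,1$. Keep only the types for which $A\to A^P$ is invertible. These are closed under $\Pi$, $\Sigma$, paths and systems, since $(-)^P$ is a left exact reflection stable under substitution.

Interpret $\mathsf N$ by $\mathbb N^P$. In a retained type, we may assume $P$ both to construct elements and to prove equations. Under that assumption $\mathbb N^P\cong\mathbb N$ and (2) holds. So recursion is inherited from $\mathbb N$, and $u_0$ is again a lid. No types are discarded if $\mathbb I$ is connected or if $\mathsf N$ is omitted. If $P$ is false, the model with $\mathsf N$ is degenerate.

### 4.5 Summary of the semantics

**Theorem 4.8 (Soundness and consistency).** *There are interpretations of*

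1. *CTT without glueing and the universe, in every presheaf topos with a non-trivial De Morgan algebra that has the disjunction property;*
2. *all of CTT, in presheaves on $\mathcal C\times\mathbb D$ for every small category $\mathbb D$;*
3. *GCTT, in presheaves on $\mathcal C\times\omega$.*

*In each case, a derivation of $\Gamma\vdash A=B$ implies that $A$ and $B$ have the same denotation, and a derivation of $\Gamma\vdash t=s:A$ implies that $t$ and $s$ do. None of these theories has a closed term of type $\mathsf{Path}\,\mathsf N\,0\,1$.*

*Proof.* Sections 4.1 and 4.4 give the first model, Section 4.2 gives the second, and Proposition 4.7 gives the third. All three theories are contained in GCTT. In the third model, a closed term of $\mathsf{Path}\,\mathsf N\,0\,1$ would denote a map $u:\mathbb I\to\mathbb N$ with $u(0)=0$ and $u(1)=1$, contrary to (2). ∎

## 5 Conclusion

We have reproved the soundness theorem of [2] with the following simplifications.

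- Later types are obtained by shifting towers of types that already carry their compositions. Fibrancy follows from the terminal object of $\mathbf K$. The equations for delayed substitutions follow from (3) and (4), for families and compositions together.
- The single isomorphism (1) supplies the universe, systems of types, the natural numbers and the quantifier $\forall i$. The remaining cubical work is to build the glueing family and to type-check the formulas that CTT itself prescribes.

**Related work.** The composition formulas, the quantifier $\forall i$, the use of irreducible faces, and the universe of fibrant types over representables come from Cohen et al. [7]. The universe builds on Hofmann and Streicher [10]. Sections 4.1 and 4.2 are a condensed form of their construction. The strict glueing family is as in [2, 7], and obtaining it by transport of structure follows Orton and Pitts [13]. The reflection $(-)^P$ is the familiar one onto an open subtopos.

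Coquand, Ruch and Sattler [8, §§2.2–2.3] already model univalent type theory in cubical presheaves over an arbitrary small category, and they note the levelwise description in Lemma 4.6. Neither that description nor the removal of the initial object is new here. The shift of presheaves and the recursion for fixed points come from the topos of trees [4]. The reading of a delayed substitution as a map into a shifted context comes from [2, 5]. In the terminology of [3], $S$ is a weak morphism of categories with families. Our contribution is to apply the shift in $\mathbf K$ and derive the guarded part of the theorem from it, together with the treatment of general intervals in Section 4.4.

The closest alternative proofs are those of Møgelberg and Veltri [12] and of Aagaard et al. [1]. The former define composition for $\triangleright$ in a theory with ticks, and the latter treat general modalities in a multimodal theory. Both need a left adjoint on contexts and laws exchanging it with names and with faces. To recover Theorem 4.8 from either, one must also translate delayed substitutions into the new syntax. Their calculi are more expressive than GCTT, but its soundness needs none of these steps. We also avoid the right adjoint to $(-)^{\mathbb I}$ used for universes in [11].
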